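\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[A short proof of the weak Reverse H\"older property]{A short proof of the weak Reverse H\"older property of weak $A_\infty$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Hyt\"onen and Tapiola proved that, in a space of homogeneous type, a weak $A_\infty$ weight of Fujii--Wilson type satisfies a weak Reverse H\"older Inequality, with a gain in the exponent that is inversely proportional to its weak $A_\infty$ constant. We give a short proof of this theorem, with the same dependence on the weight and the same range of dilations. It uses one greedy selection from finitely many balls, one absorption, and the Lebesgue differentiation theorem.
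\end{abstract}

\maketitle

\section{Introduction}

A weight on $\R^n$ with finite Fujii--Wilson constant $[w]_{A_\infty}$ satisfies a Reverse H\"older Inequality (RHI) with exponent $1+c_n/[w]_{A_\infty}$; see \cite{HPR}. In a space of homogeneous type, with quasi-triangle constant $\kappa$ and doubling constant $D$, the ball on the right-hand side has to be dilated. Anderson, Hyt\"onen and Tapiola showed that one may then allow a dilation in the hypothesis too, and use the weak constant $[w]_\infty^\sigma$ recalled in Section \ref{sec:setup}.

\begin{theorem*}[{\cite[Corollary 5.5]{AHT}}]
For $\sigma>\kappa$ there are constants $\alpha$ and $C$, depending only on $\kappa$, $D$ and $\sigma$, such that every weak $A_\infty$ weight $w$ and every ball $B$ satisfy
\begin{align*}
 \left(\fint_B w^{1+\eps}\,d\mu\right)^{1/(1+\eps)}\le C\fint_{\sigma B}w\,d\mu,
 \qquad 0<\eps\le\frac{1}{\alpha[w]_\infty^\sigma}.
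\end{align*}
\end{theorem*}

We prove this in Section \ref{sec:main}, in a form where the dilations in the hypothesis and in the conclusion are unrelated. The remaining sections are supplements. Section \ref{sec:consequences} deduces the characterizations of the weak $A_\infty$ class and the weak Gehring lemma of \cite{AHT}. Section \ref{sec:dyadic} recovers the dyadic form of the theorem with its original constants. We do not revisit the counterexamples of \cite[Section 7]{AHT}, which are independent of these results.

The proof in \cite{AHT} has three stages. The first compares the constants that belong to different dilations; this needs a lower bound for $[w]_\infty^\sigma$, which comes from the existence of doubling balls. The second translates the problem to the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}. The third runs the argument of Hyt\"onen, P\'erez and Rela \cite{HPR}. That argument consists of a Calder\'on--Zygmund decomposition, a lemma localizing the maximal function to its pieces, an RHI for the maximal function, and a second use of the decomposition to return to the weight. It is carried out with balls for strong $A_\infty$ weights in \cite[Section 3]{HPR}, and it is noted in \cite{AHT} that this could be adapted to weak weights.

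The argument of \cite{HPR} is the closest to ours. We take from it the use of a maximal function $u$ over small balls centred in $B$ (which it takes from MacManus and P\'erez \cite{MP}), the stopping condition, and the bound $w^{1+\eps}\le u^\eps w$. Vitali's selection, Stein's reverse weak type inequality \cite{Stein} and absorption as in Gehring's lemma \cite{Gehring} are classical. Two changes account for the shortening.
\begin{enumerate}
\item[1)] We cover each ball with a large average as a whole, and not just the points of the level set $\Omega_\lambda=\{u>\lambda\}$. The ball that realizes $u(x)$ then lies inside an enlarged selected ball, so no localization lemma is needed. No additive error term arises, and we need no lower bound for $[w]_\infty^\sigma$.
\item[2)] We bound the integral of $u$ over $\Omega_\lambda$ by $w(\Omega_\lambda)$ in place of $\lambda\mu(\Omega_\lambda)$. In this form the estimate extends to the low levels at no cost, and the argument closes directly on $\int u^\eps w\,d\mu$, without an RHI for $u$. The hypothesis is applied only to the small selected balls, so different dilations never have to be compared.
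\end{enumerate}

Among later works, Kinnunen, Kurki and Mudarra \cite[Theorem 3.1]{KKM} give a non-dyadic proof of the qualitative statement in complete metric spaces, passing through an $L\log L$ estimate and an absolute continuity condition. Canto \cite{Canto} proves a quantitative RHI for $C_p$ weights on $\R^n$. He uses a geometric sequence of radii and Vitali's lemma, as we do, together with a localization step, an RHI for the maximal function and an iteration over concentric cubes. Prats \cite{Prats} derives weak RHIs on closed subsets of Euclidean space from a different hypothesis, using one dyadic grid and a Whitney decomposition.

\section{Set-up and notation}\label{sec:setup}

Throughout, $\rho$ is a quasi-metric on $X$, with $\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$. A ball $B=B(x,r)=\{y\colon\rho(x,y)<r\}$ comes with a specified centre and radius $r(B)=r$, and $tB\coloneqq B(x,tr)$. As in \cite{AHT}, balls are assumed to be Borel sets, and $\mu$ is a Borel measure with $0<\mu(2B)\le D\mu(B)<\infty$. A weight is a nonnegative function that is integrable on balls. We write $f(E)\coloneqq\int_E f\,d\mu$, $f_E\coloneqq f(E)/\mu(E)$ and $Mf(x)\coloneqq\sup_{B\ni x}|f|_B$.

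\subsection{Weight classes}
Let $\tau\ge1$ and $q>1$. We denote by $[w]_\infty^\tau$ and $[w]_{RH_q}^\tau$ the least constants such that
\begin{align*}
 \int_B M(1_Bw)\,d\mu\le[w]_\infty^\tau\,w(\tau B),
 \qquad
 \left(\fint_B w^q\,d\mu\right)^{1/q}\le[w]_{RH_q}^\tau\,w_{\tau B}
\end{align*}
for all balls $B$. When they are finite, we write $w\in A_\infty^\tau$ and $w\in RH_q^\tau$, respectively. A \emph{weak $A_\infty$ weight} is a member of some $A_\infty^\tau$. Given $\tau$, we put
\begin{align}\label{eq:LS}
 L\coloneqq3\kappa^2\tau,\qquad S\coloneqq D^{\lceil\log_2L\rceil},
 \qquad\text{so that }\ \mu(LB)\le S\mu(B).
\end{align}

\subsection{Standard facts}
Two applications of the quasi-triangle inequality show that, for balls $P$ and $P'$,
\begin{align}\label{eq:engulf}
 P\cap P'\ne\emptyset,\quad r(P')\le r(P)\quad\Longrightarrow\quad P'\subseteq3\kappa^2P.
\end{align}
If $\sigma>\kappa$, $z\in B$ and $s\coloneqq(\sigma/\kappa-1)r(B)$, then $B(z,s)\subseteq\sigma B\subseteq B(z,\kappa(\sigma+1)r(B))$. Doubling therefore gives a constant $C_\sigma=C(\kappa,D,\sigma)$ with
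\begin{align}\label{eq:top}
 \mu(\sigma B)\le C_\sigma\,\mu(B(z,s))\qquad\text{and}\qquad\mu(\sigma B)\le C_\sigma\,\mu(B).
\end{align}
By doubling, a $1/m$-separated subset of a ball is finite, so every ball contains a dense sequence.

Like the earlier proofs, ours uses the Lebesgue differentiation theorem (see \cite[Theorem 3.14]{AM}): if $w$ is a weight, then $\fint_{B(x,t)}|w-w(x)|\,d\mu\to0$ as $t\to0$ for almost every $x$. A ball $P\ni x$ satisfies $P\subseteq B(x,2\kappa r(P))\subseteq3\kappa^2P$, so at every such point
\begin{align}\label{eq:lebesgue}
 w_P\to w(x)\qquad\text{as } r(P)\to0,\ P\ni x.
\end{align}

\section{Weak Reverse H\"older property}\label{sec:main}

The first lemma contains the only covering argument of the proof and the only use of the hypothesis.

\begin{lemma}\label{lem:levels}
Let $w\in A_\infty^\tau$ and $\lambda_0\ge0$. Let $\B$ be a finite family of balls such that each $P\in\B$ satisfies $LP\in\B$ or $w_{LP}\le\lambda_0$. Put $u\coloneqq\max_{P\in\B}w_P1_P$ and $\Omega_\lambda\coloneqq\{u>\lambda\}$. Then, with $a=S$ and $b=S[w]_\infty^\tau$,
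\begin{align}\label{eq:levels}
 w(\Omega_\lambda)\le a\lambda\,\mu(\Omega_\lambda)
 \qquad\text{and}\qquad
 u(\Omega_\lambda)\le b\,w(\Omega_\lambda)
 \qquad\text{for all }\lambda\ge\lambda_0.
\end{align}
\end{lemma}

\begin{proof}
Call $P\in\B$ \emph{heavy} if $w_P>\lambda$, so that $\Omega_\lambda$ is the union of the heavy balls. Of the heavy balls with a given centre, keep only the one of largest radius. By the assumption on $\B$, each kept ball satisfies $w_{LP}\le\lambda<w_P$. Go through the kept balls in order of decreasing radius, and select each one that is disjoint from those already selected. This gives disjoint balls $P_j\subseteq\Omega_\lambda$, and
\begin{align*}
 V\coloneqq\sum_jw(LP_j)\le S\lambda\sum_j\mu(P_j)\le S\min\{\lambda\mu(\Omega_\lambda),\,w(\Omega_\lambda)\}.
\end{align*}
By \eqref{eq:engulf}, every heavy ball lies in one of the balls $B_j\coloneqq3\kappa^2P_j$. Since $B_j\subseteq\tau B_j=LP_j$, we get $w(\Omega_\lambda)\le V$, and hence the first inequality. If $x\in\Omega_\lambda$, then $u(x)=w_P$ for a heavy ball $P\ni x$, and $P\subseteq B_j$ implies $w_P\le M(1_{B_j}w)(x)$. Thus
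\begin{align*}
 u(\Omega_\lambda)\le\sum_j\int_{B_j}M(1_{B_j}w)\,d\mu\le[w]_\infty^\tau V,
\end{align*}
which gives the second inequality.
\end{proof}

The second lemma integrates these two inequalities.

\begin{lemma}\label{lem:absorb}
Let $u\ge0$ be a bounded measurable function that vanishes outside a set $E$ with $w(E)<\infty$. If the sets $\Omega_\lambda=\{u>\lambda\}$ satisfy \eqref{eq:levels} for some constants $a,b$, then
\begin{align*}
 \int_E\max\{u,\lambda_0\}^\eps\,w\,d\mu\le2\lambda_0^\eps\,w(E),\qquad0<\eps\le\frac1{2ab}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Omega\coloneqq\Omega_{\lambda_0}$. We may replace $u$ by $1_\Omega u$, since this affects neither the hypothesis nor the claim. Then $\Omega_\lambda=\Omega$ for $0<\lambda<\lambda_0$, so the second inequality in \eqref{eq:levels} holds for all $\lambda>0$. Consider the finite quantity
\begin{align*}
 I\coloneqq\int_\Omega u^\eps w\,d\mu=\int_0^\infty\eps\lambda^{\eps-1}w(\Omega_\lambda)\,d\lambda.
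\end{align*}
The two inequalities give, respectively,
\begin{align*}
 I&\le\lambda_0^\eps w(\Omega)+\eps a\int_{\lambda_0}^\infty\lambda^\eps\mu(\Omega_\lambda)\,d\lambda
   \le\lambda_0^\eps w(\Omega)+\eps a\int u^{1+\eps}\,d\mu,\\
 \int u^{1+\eps}\,d\mu&=\int_0^\infty\eps\lambda^{\eps-1}u(\Omega_\lambda)\,d\lambda\le bI.
\end{align*}
Since $\eps ab\le\frac12$, it follows that $I\le2\lambda_0^\eps w(\Omega)$. Now add $\lambda_0^\eps w(E\setminus\Omega)$.
\end{proof}

\begin{theorem}[Weak Reverse H\"older Inequality]\label{thm:main}
Let $\tau\ge1$, $\sigma>\kappa$ and $w\in A_\infty^\tau$, and let $S$ and $C_\sigma$ be as in \eqref{eq:LS} and \eqref{eq:top}. Then every ball $B$ satisfies
\begin{align*}
 \fint_Bw^{1+\eps}\,d\mu\le2\left(C_\sigma\fint_{\sigma B}w\,d\mu\right)^{1+\eps},
 \qquad0<\eps\le\frac1{2S^2[w]_\infty^\tau}.
\end{align*}
\end{theorem}

\begin{proof}
Let $s\coloneqq(\sigma/\kappa-1)r(B)$ and $\lambda_0\coloneqq C_\sigma w_{\sigma B}$. Choose a dense sequence $(z_i)_{i\ge1}$ in $B$, and put
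\begin{align*}
 \B_n\coloneqq\{B(z_i,L^{-k}s)\colon1\le i,k\le n\},\qquad u_n\coloneqq\max_{P\in\B_n}w_P1_P.
\end{align*}
We have $B(z_i,s)\subseteq\sigma B$, and so $w_{B(z_i,s)}\le\lambda_0$ by \eqref{eq:top}. Hence Lemma \ref{lem:levels} applies to $\B_n$, and Lemma \ref{lem:absorb} applies to $u_n$ with $E=\sigma B$. The functions $u_n$ increase with $n$, and $\lim_nu_n\ge w$ almost everywhere on $B$ by \eqref{eq:lebesgue}. Monotone convergence and \eqref{eq:top} now give
\[
 \int_Bw^{1+\eps}\,d\mu\le\lim_{n\to\infty}\int_Bu_n^\eps\,w\,d\mu
 \le2\lambda_0^\eps\,w(\sigma B)\le2\lambda_0^{1+\eps}\mu(B).\qedhere
\]
\end{proof}

The case $\tau=\sigma$ is the theorem quoted in the introduction, with $\alpha=2S^2$ and $C=2C_\sigma$. The case $\tau=1$, $\sigma=2\kappa$ is \cite[Theorem 1.1]{HPR}, up to the values of the structural constants.

\section{Equivalent conditions and Gehring's lemma}\label{sec:consequences}

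We next recover \cite[Theorems 3.3, 5.6 and 8.4, Proposition 6.2]{AHT}. The deductions are essentially those of \cite{AHT}, except that independence of the dilation is now a consequence of the main theorem. In this section we also use that $M$ is bounded on $L^q(\mu)$ for $q>1$, with a bound $K_q$ depending only on $\kappa$, $D$ and $q$ \cite[Chapitre III]{CW}.

\begin{corollary}
For a weight $w$ and any $\sigma>\kappa$, the following are equivalent:
\begin{enumerate}
\item[1)] $w$ is a weak $A_\infty$ weight;
\item[2)] $w\in RH_q^\sigma$ for some $q>1$;
\item[3)] $w\in A_\infty^\sigma$;
\item[4)] there are $C,\theta>0$ such that $w(E)\le C(\mu(E)/\mu(B))^\theta\,w(\sigma B)$ for all balls $B$ and all measurable $E\subseteq B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} shows that 1) implies 2). By H\"older's inequality, $\fint_BM(1_Bw)\,d\mu\le K_q(\fint_Bw^q\,d\mu)^{1/q}$, so 2) implies 3), and 3) implies 1) by definition. H\"older's inequality also shows that 2) implies 4), with $\theta=1-1/q$.

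Assume 4), and put $m\coloneqq w(\sigma B)/\mu(B)\le C_\sigma w_{\sigma B}$ and $E_\lambda\coloneqq B\cap\{w>\lambda\}$. Since $\mu(E_\lambda)/\mu(B)\le m/\lambda$, we have $w(E_\lambda)\le\min\{1,C(m/\lambda)^\theta\}\,w(\sigma B)$. For $\eps=\theta/2$ this gives
\[
 \int_Bw^{1+\eps}\,d\mu=\int_0^\infty\eps\lambda^{\eps-1}w(E_\lambda)\,d\lambda\le(1+C)\,m^{1+\eps}\mu(B),
\]
which proves 2).
\end{proof}

\begin{corollary}
Let $w\in RH_q^\tau$ and $H\coloneqq[w]_{RH_q}^\tau$. There is $\beta=\beta(\kappa,D,\tau,q)$ such that $w\in RH_{q+\eps}^{2\kappa\tau}$ whenever $0<\eps\le1/(\beta H^q)$.
\end{corollary}

\begin{proof}
Let $B$ and $P$ be balls containing $x$. If $r(P)\le r(B)$, then $\tau P\subseteq LB$ by \eqref{eq:engulf}, so $(w^q)_P\le H^qM(1_{LB}w)(x)^q$. Otherwise $B\subseteq LP$, so $(1_Bw^q)_P\le S(w^q)_B$, and the previous bound applies to $(w^q)_B$. Thus $M(1_Bw^q)\le SH^qM(1_{LB}w)^q$ on $B$, and integration gives $[w^q]_\infty^L\le SK_q^qH^q$. Apply Theorem \ref{thm:main} to $w^q\in A_\infty^L$, with $\sigma=2\kappa$ and exponent $1+\eps/q$, and then apply the hypothesis to the ball $2\kappa B$.
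\end{proof}

\section{The dyadic form of the inequality}\label{sec:dyadic}

In \cite{AHT} the inequality for balls is derived from one for cubes. We did not need that version, but the same method proves it, with the same constants.

We recall the setting of \cite[Sections 4 and 5]{AHT}. The family $\D$ is a union of $K$ dyadic systems. Each system is a sequence of nested partitions of $X$ into cubes of side length $\ell(Q)=\delta^k$, $k\in\Z$, where $0<\delta<1$. Every cube lies between two concentric balls with radii comparable to $\ell(Q)$, so \eqref{eq:lebesgue} also holds for cubes. Put
\begin{align*}
 \Q_Q\coloneqq\{R\in\D\colon R\cap Q\ne\emptyset,\ \ell(R)\le\ell(Q)\},
 \qquad M_Qw\coloneqq\sup_{R\in\Q_Q}w_R1_R.
\end{align*}
A \emph{generalized parent} of $Q$ is a cube $Q^*\in\D$ of side length $\delta^{-2}\ell(Q)$ that contains all members of $\Q_Q$. The systems are chosen so that each cube has one, and it has at most $K$. In this section $S$ denotes a constant with $\mu(Q^*)\le S\mu(R)$ whenever $R\in\Q_Q$ and $\ell(R)=\ell(Q)$. Finally,
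\begin{align*}
 [w]_\infty^\D\coloneqq\sup_{Q\in\D}\,\inf_{Q^*}\frac1{w(Q^*)}\int M_Qw\,d\mu.
\end{align*}

\begin{theorem}[{\cite[Theorem 5.4]{AHT}}]
If $[w]_\infty^\D<\infty$ and $Q_0\in\D$, then
\begin{align*}
 \fint_{Q_0}w^{1+\eps}\,d\mu\le2\left(S\fint_{Q_0^*}w\,d\mu\right)^{1+\eps},
 \qquad0<\eps\le\frac1{2S^2K[w]_\infty^\D}.
\end{align*}
\end{theorem}

\begin{proof}
For each $Q$, let $\widehat Q$ be a generalized parent that attains the infimum above. Put $\lambda_0\coloneqq Sw_{Q_0^*}$. Let $\B_n$ be the finite family of cubes $Q\in\Q_{Q_0}$ with $\ell(Q)=\delta^{2k}\ell(Q_0)$ for some $1\le k\le n$, and let $u_n\coloneqq\max_{Q\in\B_n}w_Q1_Q$. For $Q\in\B_n$, either $\widehat Q\in\B_n$, or $\widehat Q$ is a member of $\Q_{Q_0}$ of side length $\ell(Q_0)$, in which case $w_{\widehat Q}\le\lambda_0$.

Fix $\lambda\ge\lambda_0$ and let $\Omega_\lambda\coloneqq\{u_n>\lambda\}$. Call $R\in\B_n$ a \emph{stopping cube} if $w_{\widehat R}\le\lambda<w_R$. Such a cube lies in $\Omega_\lambda$ and satisfies $w(\widehat R)\le S\lambda\mu(R)\le Sw(R)$. Iterating $Q\mapsto\widehat Q$ shows that every $Q\in\B_n$ with $w_Q>\lambda$ lies in a stopping cube of at least the same side length.

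Greedy selection in order of decreasing side length gives disjoint stopping cubes $R_i$ such that every stopping cube belongs to some $\Q_{R_i}$, and so lies in $\widehat R_i$. Hence
\begin{align*}
 w(\Omega_\lambda)\le\sum_iw(\widehat R_i)\le S\lambda\mu(\Omega_\lambda).
\end{align*}
The same selection, made in each system separately, gives stopping cubes $Q_j$ with $\sum_j1_{Q_j}\le K$, such that every stopping cube lies in some $Q_j$ of at least the same side length. Every $Q\in\B_n$ with $w_Q>\lambda$ then belongs to some $\Q_{Q_j}$, so
\begin{align*}
 u_n(\Omega_\lambda)\le\sum_j\int M_{Q_j}w\,d\mu\le[w]_\infty^\D\sum_jw(\widehat Q_j)\le SK[w]_\infty^\D\,w(\Omega_\lambda).
\end{align*}
Thus Lemma \ref{lem:absorb} applies with $a=S$, $b=SK[w]_\infty^\D$ and $E=Q_0^*$. Letting $n\to\infty$ as in the proof of Theorem \ref{thm:main}, we obtain $\int_{Q_0}w^{1+\eps}\,d\mu\le2\lambda_0^\eps w(Q_0^*)\le2\lambda_0^{1+\eps}\mu(Q_0)$.
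\end{proof}

\end{document}
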